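\documentclass[10pt,oneside,a4paper,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\jb}[1]{\langle#1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The Gibbs measure under the Birkhoff map]
{A short proof of the change of variable formula for the NLS Gibbs measure
under the approximate Birkhoff map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Genovese, Luc\`a and Montalto computed how the Gibbs measure of the periodic cubic NLS,
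with dispersion $\alpha\in(\bar\alpha,1]$, $\bar\alpha\approx0.9$, is transformed by the
quartic Birkhoff normal form map. We give a short proof of their formula, valid for
$\alpha\in(3/4,1]$. A deterministic estimate shows that the Birkhoff flow is global in $H^s$
for $s\geq1-\alpha$. The formula then follows from Liouville's theorem by dominated convergence.
\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha\in(1/2,1]$ and $\sigma=\pm1$. The fractional cubic Schr\"odinger equation
\[
\partial_tu=i\big(|D_x|^{2\alpha}u+\sigma|u|^2u\big),\qquad x\in\T:=\R/2\pi\Z,
\]
is the Hamiltonian system with energy
\begin{equation}\label{eq:H}
H[u]:=\sum_{n\in\Z}|n|^{2\alpha}|u(n)|^2+V(u),\qquad V(u):=\frac\sigma2\|u\|_{L^4}^4 .
\end{equation}
Here $u(n)$ is the $n$-th Fourier coefficient of $u$, and $\T$ carries the measure $dx/2\pi$.
Let $\gamma_\alpha$ be the law of the random series
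$\sum_n(1+|n|^{2\alpha})^{-1/2}g_ne^{inx}$, where the $g_n$ are independent complex Gaussians
with density $\pi^{-1}e^{-|z|^2}$. Fix $R>0$, and call $\tilde\gamma_\alpha$ the restriction of
$\gamma_\alpha$ to $B(R):=\{\|u\|_{L^2}\leq R\}$. The Gibbs measure is
\[
\rho_\alpha(du):=e^{-V(u)}\,\tilde\gamma_\alpha(du).
\]
It goes back to Lebowitz, Rose and Speer \cite{LRS} and Bourgain \cite{B94} for $\alpha=1$.
See \cite{LW} for the focusing fractional case.

This note concerns the image of $\rho_\alpha$ under the change of coordinates that eliminates
the non-resonant quartic terms of $H$ (see \cite{Bam,BG} for such reductions in Hamiltonian PDEs).
For $\bn=(n_1,n_2,n_3,n_4)\in\Z^4$ put
\[
\Omega:=|n_1|^{2\alpha}+|n_2|^{2\alpha}-|n_3|^{2\alpha}-|n_4|^{2\alpha},\qquad
\Gamma:=\{\bn:\ n_1+n_2=n_3+n_4,\ \Omega\neq0\},
\]
and consider the vector fields
\begin{equation}\label{eq:X}
X(u)(n):=-\sigma\sum_{\bn\in\Gamma,\ n_4=n}\frac{u(n_1)u(n_2)\overline{u(n_3)}}{\Omega},
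\qquad X_N(u):=\Pi_NX(\Pi_Nu),
\end{equation}
where $\Pi_N$ is the projection on the modes $|n|\leq N$. We denote their flows by $\Phi_t$ and
$\Phi^N_t$. The \emph{approximate Birkhoff map} of \cite{GLM} is $\Phi:=\Phi_1$.

The energy is infinite almost surely. As in \cite{GLM}, its derivative along the flow is
therefore understood through the truncations:
\begin{equation}\label{eq:meaning}
\frac{d}{d\tau}H[\Phi_\tau(u)]:=\lim_{N\to\infty}\frac{d}{d\tau}H[\Pi_N\Phi^N_\tau(u)] .
\end{equation}
We will see in Lemma \ref{lem:density} that this limit exists for every $u\in H^{1/4}$, and that
it is the ordinary derivative when $u$ has finite energy. Our result is the following.

\begin{theorem}\label{th:main}
Let $\alpha\in(3/4,1]$, $s\geq1-\alpha$ and $t\in\R$. Then $\Phi_t$ is a homeomorphism of $H^s$.
The function
\begin{equation}\label{eq:f}
f(t,u):=\exp\left(-\int_0^t\frac{d}{d\tau}H[\Phi_\tau(u)]\,d\tau\right)
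\end{equation}
is defined for every $u\in H^{1/4}$, hence $\rho_\alpha$-almost everywhere, and lies in
$L^p(\rho_\alpha)$ for all $1\leq p<\infty$. For every Borel set $A\subset H^s$,
\begin{equation}\label{eq:main}
\rho_\alpha(\Phi_t(A))=\int_Af(t,u)\,\rho_\alpha(du)<\infty .
\end{equation}
\end{theorem}

Genovese, Luc\`a and Montalto \cite[Theorem 1.1]{GLM} proved \eqref{eq:main} for $t=1$,
$s>2-2\alpha$ and $\alpha\in(\bar\alpha,1]$, where $\bar\alpha=(1+\sqrt{97})/12$.
Their theorem is thus contained in Theorem \ref{th:main}. Their work is related to a conjecture of
Tzvetkov \cite{Tz24} on the global Birkhoff map of the Benjamin--Ono equation, and to our
knowledge it contains the only earlier proof. That proof starts from moment bounds for the
derivative of $H$, a polynomial of degree six, obtained by Wick calculus, hypercontractivity and
concentration inequalities. Quasi-invariance is then derived by the method of \cite{Tz15}.
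For $\alpha<1$ the flow is extended almost surely by the argument of \cite{B94}, and a
deterministic construction is left open. The density is identified last, by the method of \cite{GLT}.

Two observations make these steps unnecessary. The first is that a cancellation in the derivative
of the $H^s$ norm compensates exactly for the loss of $2-2\alpha$ derivatives caused by the divisor
$\Omega$. This gives, for every datum and uniformly in $N$,
\begin{equation}\label{eq:growth}
\|\Phi^N_t(u)\|_{H^s}\leq e^{C|t|\,\|u\|_{L^2}^2}\,\|u\|_{H^s}.
\end{equation}
The second is that the sextic part of the derivative of $H$ is the derivative of $V$, so it can be
integrated in time exactly. What remains is quartic. By \eqref{eq:growth}, all the truncated
densities are then bounded on $B(R)$ by the single function $\exp(C\|u\|_{H^{1/4}}^4)$, which is
integrable. The condition $\alpha>3/4$ ensures that $H^{1/4}$ has full measure and that the flow
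acts on it. We make no claim about the measure for smaller $\alpha$.

Several ingredients are borrowed. The lower bound \eqref{eq:lower} on $\Omega$ is due to Demirbas,
Erdo\u{g}an and Tzirakis \cite[Lemma 2]{DET}, and it is also used in \cite{FT,GLM}.
Symmetrising the derivative of a weighted norm is standard in the $I$-method \cite{CKSTT}.
The idea of passing to the limit directly in the finite dimensional density appears in
\cite{DT,GLT}, and our last step is closest to the deterministic version of Knezevitch \cite{Kn}.
The frequency splitting in Lemma \ref{lem:exp} follows \cite{B94}. The new ingredient is
\eqref{eq:growth} for $\alpha<1$. We prove everything we use, except for the Cauchy--Lipschitz and
Liouville theorems, Gr\"onwall's lemma and the Sobolev embedding $H^{1/4}(\T)\subset L^4(\T)$.

Section \ref{sec:field} contains the estimates on $X$. In Section \ref{sec:flow} we construct the
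flow and bound the truncated densities. Section \ref{sec:prob} contains the one probabilistic
estimate we need, and Theorem \ref{th:main} is proved in Section \ref{sec:density}.

\subsection*{Notations}
We set $\jb n:=1+|n|$ and $\|u\|_{H^s}^2:=\sum_n\jb n^{2s}|u(n)|^2$. The range of $\Pi_N$ is
$E_N$, and $\Pi_N^\perp:=\mathrm{Id}-\Pi_N$. The value $N=\infty$ refers to the untruncated
objects. Constants, including those implicit in $\lesssim$, may depend on $\alpha$ and $s$,
but never on $N$. For $s\geq0$ the space $H^s$ is a Borel subset of $L^2$. Its Borel
$\sigma$-algebra is the trace of that of $L^2$, since both are generated by the Fourier
coefficients. For a function $u$ and a weight $w:\Z\to\R$ we abbreviate
\[
u_\bn:=u(n_1)u(n_2)\overline{u(n_3)}\,\overline{u(n_4)},\qquad
[w]:=w(n_1)+w(n_2)-w(n_3)-w(n_4).
\]
Thus $\Omega=[\omega]$ with $\omega(x):=|x|^{2\alpha}$.

\section{The Birkhoff vector field}\label{sec:field}

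In this section $\alpha$ is any number in $(1/2,1]$. Given $\bn$ with $n_1+n_2=n_3+n_4$, we write
\[
k:=n_1-n_4=n_3-n_2,\qquad l:=n_2-n_4=n_3-n_1,
\]
\[
m:=\min(|k|,|l|),\qquad \mu:=\min_j\jb{n_j},\qquad M:=\max_j\jb{n_j}.
\]

\begin{lemma}\label{lem:div}
We have $\Omega\neq0$ if and only if $kl\neq0$. For $\bn\in\Gamma$ and $s\geq0$,
\begin{equation}\label{eq:div}
\frac1{|\Omega|}\lesssim\frac{\mu^{2-2\alpha}}{m^{2\alpha}},\qquad\qquad
\frac{\big|[\jb\cdot^{2s}]\big|}{|\Omega|}\lesssim\frac{M^{2s}}{m^{2\alpha}} .
\end{equation}
\end{lemma}

\begin{proof}
Since $\alpha>1/2$, the function $\omega'$ is locally absolutely continuous, and
\[
\Omega=-\int_0^k\!\!\int_0^l\omega''(n_4+x+y)\,dy\,dx,\qquad
\omega''(x)=2\alpha(2\alpha-1)|x|^{2\alpha-2}.
\]
So $\Omega=0$ if $kl=0$. Let $kl\neq0$ and $h:=\max(|k|,|l|)$. The point $n_4+x+y$ lies in the
convex hull of the $n_j$, so its modulus is at most $M$. Therefore
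\begin{equation}\label{eq:lower}
|\Omega|\gtrsim|kl|\,M^{2\alpha-2}\geq m^{2\alpha}\,(h/M)^{2-2\alpha},
\end{equation}
where we used $|kl|=mh$ and $h^{2\alpha-1}\geq m^{2\alpha-1}$.

Any two of the $n_j$ differ by at most $2h$, so $M-\mu\leq2h$. Hence $M/h\leq3\mu$, which gives
the first bound in \eqref{eq:div}. For the second we use $1-x^{2s}\lesssim1-x$ on $[0,1]$, and
then $h\leq2M$:
\[
\big|[\jb\cdot^{2s}]\big|\leq2\,(M^{2s}-\mu^{2s})\lesssim M^{2s}\,\frac{M-\mu}{M}
\lesssim M^{2s}\,\frac hM\lesssim M^{2s}\,(h/M)^{2-2\alpha}.
\]
The last factor cancels with the one in \eqref{eq:lower}.
\end{proof}

The common factor $m^{-2\alpha}$ in \eqref{eq:div} is enough to sum over $\Gamma$.

\begin{lemma}\label{lem:sum}
For non-negative sequences $a_1,\dots,a_4$,
\[
\sum_{\bn\in\Gamma}m^{-2\alpha}\prod_{j=1}^4a_j(n_j)\lesssim\prod_{j=1}^4\|a_j\|_{\ell^2}.
\]
\end{lemma}

\begin{proof}
We have $m^{-2\alpha}\leq|k|^{-2\alpha}+|l|^{-2\alpha}$. The first term contributes at most
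\[
\sum_{k\neq0}|k|^{-2\alpha}\Big(\sum_{n_4}a_1(n_4+k)a_4(n_4)\Big)
\Big(\sum_{n_2}a_2(n_2)a_3(n_2+k)\Big).
\]
Apply the Cauchy--Schwarz inequality to each bracket and recall that $2\alpha>1$. The second term
is treated by exchanging $n_1$ and $n_2$.
\end{proof}

\begin{lemma}\label{lem:X}
Let $s\geq1-\alpha$ and $u,v\in H^s$.

$(i)$ The field $X$ maps $H^s$ to itself, and
$\|X(u)-X(v)\|_{H^s}\lesssim(\|u\|_{H^s}^2+\|v\|_{H^s}^2)\,\|u-v\|_{H^s}$.

$(ii)$ If $w$ is real and $|w(n)|\lesssim\jb n^{2s}$, then
\[
2\Re\sum_{n}w(n)\,X(u)(n)\,\overline{u(n)}=\frac\sigma2\sum_{\bn\in\Gamma}\frac{[w]}{\Omega}\,u_\bn .
\]

$(iii)$ For $w=\jb\cdot^{2s}$ this quantity is bounded in modulus by
$C\|u\|_{L^2}^2\|u\|_{H^s}^2$.
\end{lemma}

\begin{proof}
$(i)$ One of $\jb{n_1},\jb{n_2},\jb{n_3}$ is at least $\jb{n_4}/3$, and the other two are at least
$\mu$. Since $2-2\alpha\leq2s$, it follows that
$\jb{n_4}^s\mu^{2-2\alpha}\lesssim\jb{n_1}^s\jb{n_2}^s\jb{n_3}^s$. The first bound in
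\eqref{eq:div} and Lemma \ref{lem:sum} then give, for $u_1,u_2,u_3\in H^s$ and $b\in\ell^2$,
\begin{equation}\label{eq:tri}
\sum_{\bn\in\Gamma}\frac{\jb{n_4}^s}{|\Omega|}\,\big|u_1(n_1)u_2(n_2)u_3(n_3)b(n_4)\big|
\lesssim\|b\|_{\ell^2}\prod_{j=1}^3\|u_j\|_{H^s}.
\end{equation}
By duality, $X$ is the diagonal of a bounded real-trilinear map $(H^s)^3\to H^s$. This proves $(i)$.

$(ii)$ Let $S_j:=\sum_\Gamma w(n_j)u_\bn/\Omega$, so that the left side is $-2\sigma\Re S_4$.
These sums converge absolutely, by \eqref{eq:tri} with $b=\jb\cdot^su$ and by symmetry.
Exchanging $n_1$ with $n_2$, or $n_3$ with $n_4$, shows that $S_1=S_2$ and $S_3=S_4$.
Exchanging $(n_1,n_2)$ with $(n_3,n_4)$ preserves $\Gamma$, conjugates $u_\bn$ and changes the sign
of $\Omega$, so $S_2=-\overline{S_4}$. Hence $S_1+S_2-S_3-S_4=-4\Re S_4$, which is the claim.

$(iii)$ The second largest of the $\jb{n_j}$ is at least $M/3$, so
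$M^{2s}\lesssim\sum_{i<j}\jb{n_i}^s\jb{n_j}^s$. Insert this in the second bound of \eqref{eq:div}
and apply Lemma \ref{lem:sum}, with two sequences equal to $\jb\cdot^s|u(\cdot)|$ and two equal to
$|u(\cdot)|$.
\end{proof}

\section{The flow of the Birkhoff map}\label{sec:flow}

\begin{proposition}\label{prop:flow}
Let $\alpha\in(1/2,1]$, $s\geq1-\alpha$ and $N\in\N\cup\{\infty\}$. The field $X_N$ generates a
group $(\Phi^N_t)_{t\in\R}$ of homeomorphisms of $H^s$, which preserves the $L^2$ norm and satisfies
\eqref{eq:growth}. Moreover $\Phi^N_t(u)\to\Phi_t(u)$ in $H^s$ as $N\to\infty$, for all $u\in H^s$
and $t\in\R$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:X}$(i)$, $X_N$ is Lipschitz on bounded subsets of $H^s$, uniformly in $N$.
The Cauchy--Lipschitz theorem gives a unique maximal $C^1$ solution $v$ of $\dot v=X_N(v)$,
$v(0)=u$. It depends continuously on $u$, and it exists as long as its norm stays bounded.
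Lemma \ref{lem:X}$(ii)$, applied to $\Pi_Nv$, yields
\begin{equation}\label{eq:energy}
\frac d{dt}\sum_nw(n)|v(n)|^2=\frac\sigma2\sum_{\bn\in\Gamma}\frac{[w]}\Omega\,(\Pi_Nv)_\bn
\qquad\text{whenever }|w(n)|\lesssim\jb n^{2s}.
\end{equation}
For $w=1$ we have $[w]=0$, so the $L^2$ norm is conserved. For $w=\jb\cdot^{2s}$,
Lemma \ref{lem:X}$(iii)$ gives
\[
\Big|\frac d{dt}\|v\|_{H^s}^2\Big|\lesssim\|u\|_{L^2}^2\,\|v\|_{H^s}^2 .
\]
This implies \eqref{eq:growth}, and so the solution is global.

Now fix $u$ and $T>0$. By \eqref{eq:growth}, the trajectories $\Phi^N_t(u)$, $|t|\leq T$, stay in a
ball of $H^s$ independent of $N$. The uniform Lipschitz bound and Gr\"onwall's lemma give
\[
\sup_{|t|\leq T}\|\Phi^N_t(u)-\Phi_t(u)\|_{H^s}\leq C(u,T)\int_{-T}^T
\|X_N(\Phi_\tau(u))-X(\Phi_\tau(u))\|_{H^s}\,d\tau .
\]
The integrand is uniformly bounded. It tends to zero for each $\tau$, because $X$ is continuous and
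$\Pi_N\to\mathrm{Id}$ strongly. Hence the integral tends to zero.
\end{proof}

By uniqueness, the flows obtained for different values of $s$ agree on the smaller space, and they
agree with the solutions constructed in \cite{GLM}. For finite $N$, the field $X_N(u)$ lies in
$E_N$ and depends only on $\Pi_Nu$. Therefore
\begin{equation}\label{eq:split}
\Pi_N\Phi^N_t(u)=\Phi^N_t(\Pi_Nu),\qquad\Pi_N^\perp\Phi^N_t(u)=\Pi_N^\perp u .
\end{equation}

From now on $\alpha\in(3/4,1]$, so that Proposition \ref{prop:flow} applies with $s=1/4$. Set
\begin{equation}\label{eq:Q}
Q(u):=\frac\sigma2\Big(\|u\|_{L^4}^4-2\|u\|_{L^2}^4+\sum_n|u(n)|^4\Big).
\end{equation}
For $u\in H^\alpha$ we have $Q(u)=\frac\sigma2\sum_\Gamma u_\bn$. Indeed, by Lemma \ref{lem:div}
this sum is obtained from the Fourier expansion of $\|u\|_{L^4}^4$ by removing the terms with
$k=0$ or $l=0$. Since $H^{1/4}\subset L^4$, both $V$ and $Q$ are $C^1$ on $H^{1/4}$, and
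\begin{equation}\label{eq:quartic}
|V(u)|+|Q(u)|\lesssim\|u\|_{H^{1/4}}^4 .
\end{equation}
For finite $N$ we define the truncated densities
\[
f_N(t,u):=\exp\big(H[\Pi_Nu]-H[\Pi_N\Phi^N_t(u)]\big).
\]

\begin{lemma}\label{lem:density}
Let $u\in H^{1/4}$ and $t\in\R$.

$(i)$ For every $\tau$, the limit \eqref{eq:meaning} exists and equals $G(\Phi_\tau(u))$, where
$G(v):=Q(v)+DV(v)[X(v)]$ is continuous on $H^{1/4}$. If $u\in H^\alpha$, it is the ordinary
derivative of $H[\Phi_\tau(u)]$.

$(ii)$ We have $f_N(t,u)\to f(t,u)$ as $N\to\infty$. If moreover $u\in B(R)$, then
\begin{equation}\label{eq:dom}
f_N(t,u)\leq\exp\big(C(R,t)\,\|u\|_{H^{1/4}}^4\big)\qquad\text{for all }N.
\end{equation}
\end{lemma}

\begin{proof}
Let $v_N(\tau):=\Pi_N\Phi^N_\tau(u)$. If $N<\infty$, or if $N=\infty$ and $u\in H^\alpha$, then
$v_N$ solves $\dot v_N=X_N(v_N)$ in $H^\alpha$. So \eqref{eq:energy} applies with $s=\alpha$ and
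$w=\omega$. Since $[\omega]=\Omega$, we get
\begin{equation}\label{eq:dH}
\frac d{d\tau}H[v_N]=Q(v_N)+\frac d{d\tau}V(v_N)=Q(v_N)+DV(v_N)[\Pi_NX(v_N)] .
\end{equation}
By Proposition \ref{prop:flow}, $v_N(\tau)\to\Phi_\tau(u)$ in $H^{1/4}$. As $Q$, $DV$ and $X$ are
continuous on this space, $(i)$ follows.

Integrating the first identity in \eqref{eq:dH}, and using the chain rule for $V(\Phi_\tau(u))$,
we find
\begin{align*}
-\log f_N(t,u)&=\int_0^tQ(v_N(\tau))\,d\tau+V(v_N(t))-V(\Pi_Nu),\\
-\log f(t,u)&=\int_0^tQ(\Phi_\tau(u))\,d\tau+V(\Phi_t(u))-V(u).
\end{align*}
For $|\tau|\leq|t|$, \eqref{eq:growth} gives
$\|v_N(\tau)\|_{H^{1/4}}\leq e^{C|t|\|u\|_{L^2}^2}\|u\|_{H^{1/4}}$. Together with
\eqref{eq:quartic}, this proves \eqref{eq:dom}. It also shows, by bounded convergence in $\tau$,
that the first line tends to the second.
\end{proof}

\begin{remark}
The field \eqref{eq:X} is the one written in \cite{GLM}. With this sign, \eqref{eq:dH} shows that
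the non-resonant part $Q$ of $V$ is eliminated by $\Phi_{-1}$ rather than by $\Phi_1$.
Accordingly, $Q$ differs from the quartic term displayed in the arXiv version of \cite{GLM} by a
sign, and also by the diagonal sum in \eqref{eq:Q}. Theorem \ref{th:main} holds for all $t$, so it
covers either sign convention.
\end{remark}

\section{The probabilistic estimate}\label{sec:prob}

\begin{lemma}\label{lem:exp}
Let $\alpha\in(3/4,1]$. Then $\gamma_\alpha(H^{1/4})=1$, and for every $\lambda>0$
\[
\int\exp\big(\lambda\|u\|_{H^{1/4}}^4\big)\,\tilde\gamma_\alpha(du)<\infty .
\]
\end{lemma}

\begin{proof}
Under $\gamma_\alpha$ we have $\|u\|_{H^{1/4}}^2=\sum_n\kappa_n|g_n|^2$, where
$\kappa_n:=\jb n^{1/2}(1+|n|^{2\alpha})^{-1}\lesssim\jb n^{1/2-2\alpha}$. The expectation
$K:=\sum_n\kappa_n$ is finite because $\alpha>3/4$. This proves the first claim.

For $y\geq1$ let $Y:=\sum_{\jb n>y}\kappa_n|g_n|^2$ and $\theta:=c\,y^{2\alpha-1/2}$. We choose
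$c>0$, independent of $y$, so that $\theta\kappa_n\leq1/2$ whenever $\jb n>y$. Then
\[
\mathbb E\,e^{\theta Y}=\prod_{\jb n>y}(1-\theta\kappa_n)^{-1}\leq e^{2\theta K}.
\]
On $B(R)$ we have $\|u\|_{H^{1/4}}^2\leq R^2y^{1/2}+Y$. If also $y\geq16K^2$, Markov's inequality
gives
\[
\tilde\gamma_\alpha\big(\|u\|_{H^{1/4}}^4>(1+R^2)^2y\big)\leq\gamma_\alpha(Y>y^{1/2})
\leq e^{-\theta(y^{1/2}-2K)}\leq e^{-cy^{2\alpha}/2}.
\]
Since $2\alpha>1$, all exponential moments are finite.
\end{proof}

\section{Density of the transported measure}\label{sec:density}

\begin{proof}[Proof of Theorem \ref{th:main}]
The claims on $\Phi_t$ and on the definition of $f$ are contained in Proposition \ref{prop:flow}
and Lemma \ref{lem:density}. By Lemma \ref{lem:exp} we may regard all measures as measures on
$H^{1/4}$. The function $f(t,\cdot)$ is a pointwise limit of continuous functions obeying
\eqref{eq:dom}, so it is measurable and obeys the same bound. Hence \eqref{eq:quartic} and
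Lemma \ref{lem:exp} show that $\rho_\alpha$ is finite and that $f(t,\cdot)\in L^p(\rho_\alpha)$ for
all $p<\infty$. It remains to prove the identity in \eqref{eq:main}.

Let $N<\infty$. Denote by $L_N$ the Lebesgue measure on $E_N$, and by $\gamma_N^\perp$ the law of
$\Pi_N^\perp u$ under $\gamma_\alpha$. With a normalising constant $Z_N$, we can write
\[
e^{-V(\Pi_Nu)}\,\tilde\gamma_\alpha(du)=e^{-H[\Pi_Nu]}\,\nu_N(du),\qquad
\nu_N:=Z_N^{-1}\,\mathbf 1_{B(R)}(u)\,e^{-\|\Pi_Nu\|_{L^2}^2}\;L_N\otimes\gamma_N^\perp .
\]
The divergence of $X_N$ on $E_N$ is $2\Re\sum_{|n|\leq N}\partial X_N(u)(n)/\partial u(n)$.
It vanishes, because $n_1\neq n_4$ and $n_2\neq n_4$ on $\Gamma$. By Liouville's theorem and
\eqref{eq:split}, $\Phi^N_t$ preserves $L_N\otimes\gamma_N^\perp$. It also preserves $\|u\|_{L^2}$
and $\|\Pi_Nu\|_{L^2}$, so it preserves $\nu_N$. Thus, for every bounded continuous function
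$\varphi$ on $H^{1/4}$,
\[
\int\varphi(u)\,e^{-V(\Pi_Nu)}\,\tilde\gamma_\alpha(du)
=\int\varphi(\Phi^N_t(u))\,f_N(t,u)\,e^{-V(\Pi_Nu)}\,\tilde\gamma_\alpha(du).
\]
Both integrands converge pointwise as $N\to\infty$, by Proposition \ref{prop:flow} and
Lemma \ref{lem:density}. By \eqref{eq:quartic} and \eqref{eq:dom}, both are bounded on $B(R)$ by
$\|\varphi\|_\infty\exp(C(R,t)\|u\|_{H^{1/4}}^4)$, which is integrable by Lemma \ref{lem:exp}.
Dominated convergence yields
\begin{equation}\label{eq:test}
\int\varphi(u)\,\rho_\alpha(du)=\int\varphi(\Phi_t(u))\,f(t,u)\,\rho_\alpha(du).
\end{equation}
A finite Borel measure on a metric space is determined by the integrals of bounded continuous
functions. So \eqref{eq:test} holds for every bounded Borel function $\varphi$. If
$A\subset H^{1/4}$ is Borel, then so is $\Phi_t(A)$, and the choice $\varphi=\mathbf 1_{\Phi_t(A)}$
gives \eqref{eq:main}.

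Finally, let $A$ be a Borel subset of $H^s$ with $s\geq1-\alpha$. The homeomorphism $\Phi_t$ of
$H^{1-\alpha}$ maps $H^{1/4}$ onto itself. Hence $\Phi_t(A)$ is Borel and
$\Phi_t(A)\cap H^{1/4}=\Phi_t(A\cap H^{1/4})$. Since $H^{1/4}$ has full measure, \eqref{eq:main}
for $A$ follows from \eqref{eq:main} for $A\cap H^{1/4}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bam} D.~Bambusi, \emph{Birkhoff normal form for some nonlinear PDEs},
Comm. Math. Phys. 234 (2003), 253--285.

\bibitem{BG} D.~Bambusi, B.~Gr\'ebert, \emph{Birkhoff normal form for partial differential
equations with tame modulus}, Duke Math. J. 135 (2006), 507--567.

\bibitem{B94} J.~Bourgain, \emph{Periodic nonlinear Schr\"odinger equation and invariant measures},
Comm. Math. Phys. 166 (1994), 1--26.

\bibitem{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, T.~Tao, \emph{Sharp global
well-posedness for KdV and modified KdV on $\R$ and $\T$}, J. Amer. Math. Soc. 16 (2003), 705--749.

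\bibitem{DT} A.~Debussche, Y.~Tsutsumi, \emph{Quasi-invariance of Gaussian measures transported by
the cubic NLS with third-order dispersion on $\mathbf T$}, arXiv:2002.04899.

\bibitem{DET} S.~Demirbas, M.~B.~Erdo\u{g}an, N.~Tzirakis, \emph{Existence and uniqueness theory
for the fractional Schr\"odinger equation on the torus}, arXiv:1312.5249.

\bibitem{FT} J.~Forlano, W.~J.~Trenberth, \emph{On the transport of Gaussian measures under the
one-dimensional fractional nonlinear Schr\"odinger equations}, arXiv:1812.06877.

\bibitem{GLM} G.~Genovese, R.~Luc\`a, R.~Montalto, \emph{Transformation of the Gibbs measure of the
cubic NLS and fractional NLS under an approximated Birkhoff map}, EMS Surv. Math. Sci. (2025),
DOI 10.4171/EMSS/94; arXiv:2312.09795.

\bibitem{GLT} G.~Genovese, R.~Luc\`a, N.~Tzvetkov, \emph{Transport of Gaussian measures with
exponential cut-off for Hamiltonian PDEs}, arXiv:2103.04408.

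\bibitem{Kn} A.~Knezevitch, \emph{Transport of low regularity Gaussian measures for the 1d quintic
nonlinear Schr\"odinger equation}, arXiv:2406.07116.

\bibitem{LRS} J.~Lebowitz, H.~Rose, E.~Speer, \emph{Statistical mechanics of the nonlinear
Schr\"odinger equation}, J. Stat. Phys. 50 (1988), 657--687.

\bibitem{LW} R.~Liang, Y.~Wang, \emph{Gibbs measure for the focusing fractional NLS on the torus},
arXiv:2109.05626.

\bibitem{Tz15} N.~Tzvetkov, \emph{Quasi-invariant Gaussian measures for one dimensional Hamiltonian
PDE's}, Forum Math. Sigma 3 (2015), e28; arXiv:1506.03672.

\bibitem{Tz24} N.~Tzvetkov, \emph{New non degenerate invariant measures for the Benjamin--Ono
equation}, C. R. Math. 362 (2024), 77--86.

\end{thebibliography}

\end{document}
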